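\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\title{Many Sets Rank Linear Forms in Every Possible Way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The sumset and the difference set of a finite set $S$ of integers are two instances of the image
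\[
f(S):=\{a_1s_1+\dots+a_ms_m \colon s_i\in S\}
\]
of $S$ under a linear form $f=a_1x_1+\dots+a_mx_m$. Martin and O'Bryant~\cite{MO} proved that for $f=x+y$ and $g=x-y$, each of the three relations
\begin{equation}\label{three}
|f(S)|<|g(S)|,\qquad |f(S)|=|g(S)|,\qquad |f(S)|>|g(S)|
\end{equation}
holds for a positive proportion of the subsets of a long arithmetic progression. We determine exactly which pairs of forms behave in this way, and we do the same for any number of forms of equal length at once. Some terminology is needed.

\begin{definition}
A {\em form} has $m\ge2$ variables and nonzero integer coefficients with greatest common divisor~1; the order of the variables is ignored. Its {\em length} is $\|f\|:=\sum|a_i|$. We write $f\le g$ if the coefficients of $g$ can be divided into blocks, each of a single sign, whose sums are the coefficients of~$f$. We write $f\preceq g$ if $f\le g$ or $-f\le g$, and in that case we call the two forms {\em comparable}. A {\em family} is a finite set of forms, no two of which are negatives of each other. A {\em ranking} of a family $\F$ is a function $w\colon\F\to\ZZ$, and $S$ {\em realizes} $w$ if $|f(S)|-|g(S)|$ has the same sign (negative, zero, or positive) as $w(f)-w(g)$ for all $f,g\in\F$.
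\end{definition}

A typical subset $S$ of a progression with $n$ terms has $|f(S)|=\|f\|n+O(1)$, so the interesting comparisons are between forms of equal length. Here there is an obvious constraint: if $f\le g$, then $f(S)\subseteq g(S)$. There is also a less obvious one, which governs ties.

\begin{definition}
For a prime $p$, the {\em Newton polygon} $\mathcal N_p(f)$ is the convex hull of the $m$ quadrants $(\ord_p a_i,\log|a_i|)+[0,\infty)^2$. The forms $f$ and $g$ {\em have the same Newton polygons} if $\mathcal N_p(f)=\mathcal N_p(g)$ for every~$p$.
\end{definition}

\noindent This is a finite condition, since all primes dividing no coefficient give the same polygon. Our main theorem says that there are no further constraints, and that whatever happens once happens a positive proportion of the time.

\begin{theorem}\label{main}
Let $w$ be a ranking of a family $\F$ of forms of equal length. The following are equivalent.
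\begin{enumerate}
\item[\rm(a)] Some finite set of at least two integers realizes $w$.
\item[\rm(b)] Whenever $f,g\in\F$ and $f\preceq g$, either $w(f)<w(g)$, or else $w(f)=w(g)$ and the two forms have the same Newton polygons.
\item[\rm(c)] The proportion of the subsets of an $n$-term arithmetic progression that realize $w$ tends to a positive limit as $n\to\infty$.
\end{enumerate}
In particular, for two forms of equal length, all three relations in~\eqref{three} hold with positive limiting proportion if and only if the forms are not comparable.
\end{theorem}

\noindent The forms $x+y$ and $x-y$ give the case treated in~\cite{MO}. Here are some others.

\begin{example}
On a long progression, $x+100y$ takes 2450 more values than $50x+51y$. Nevertheless the second form takes more values than the first on a positive proportion of the subsets, and equally many on another positive proportion.
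\end{example}

\begin{example}
Write $2\cdot S=\{2s\colon s\in S\}$. All forms with a coefficient $\pm1$ have the same Newton polygons, so a positive proportion of sets satisfy
\[
|2\cdot S+S|=|S+S+S|<|2\cdot S-S|=|S+S-S|.
\]
\end{example}

\begin{example}
Let $f=4x_1+9x_2+10x_3$ and $g=4x_1+9x_2+4x_3+6x_4$, so that $f\le g$. Every progression $P$ with at least two terms has $|f(P)|<|g(P)|$, because 6 is not a sum of copies of 4, 9, and~10. But $6^2=4\cdot9$, so the two forms have the same Newton polygons, and a positive proportion of sets have $f(S)=g(S)$. By contrast, $2x+3y$ and $2x+2y+z$ tie on no set with more than one element.
\end{example}

The theorem of Martin and O'Bryant has been strengthened several times. For sums and differences, Hegarty~\cite{He} showed that the numbers of missing values can be prescribed, and Zhao~\cite{Zh} proved that the limiting proportions exist, that of the sets with more sums than differences exceeding $4.28\times10^{-4}$. The closest predecessor of Theorem~\ref{main} is the work of Iyer, Lazarev, Miller, and Zhang~\cite{ILMZ} on forms all of whose coefficients are $\pm1$. They obtained positive proportions for strict comparisons between such forms, including simultaneous comparisons at one or several lengths. No two members of a family of this kind are comparable.

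The problem of comparing general forms was posed by Nathanson~\cite{Na1}. Individual sets with $|f(S)|>|g(S)|$ were found for binary forms by Nathanson, O'Bryant, Orosz, Ruzsa, and Silva~\cite{NOORS}; see \cite{Ha,Ru,Na2,Pe} for related work. Hegarty and Miller~\cite{HM} compared binary forms on sparse random sets.

The proof starts from the principle of~\cite{MO} that the missing values of a random set are decided by its two fringes. For coefficients $\pm1$, one can plant a single example in the fringes and follow it with a long interval, as in~\cite{ILMZ}. For general coefficients the interval creates new gaps, whose number depends on the form. We instead construct an operation on fringes that deletes one block of consecutive values from the images of chosen forms, and changes nothing else for any of the forms of that length. The operation is exact and economical, so it also yields the following result. Call $f$ {\em skew} if $f=-f$; in that case $|f(S)|$ is odd for all nonempty~$S$.

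\begin{theorem}\label{exact}
Let $\F$ be a family of pairwise incomparable forms of equal length. There are $c,C>0$ with the following property. For each $f\in\F$ let $k_f$ be a nonnegative integer, even if $f$ is skew, and put $k=\max k_f$. If $P$ is an arithmetic progression with $n\ge C(k+1)$ terms, then
\[
2^{-C(k+1)}\le 2^{-n}\,\#\big\{S\subseteq P\colon |f(S)|=|f(P)|-k_f\text{ for all }f\in\F\big\}\le C2^{-ck}.
\]
\end{theorem}

\noindent Thus parity is the only obstruction, and the exponent has the correct order of magnitude. Theorem~\ref{exact} applies to any family whose members share both their length and their number of variables. For two forms with coefficients $\pm1$, sets with prescribed numbers of missing values were constructed in~\cite{ILMZ} under the condition that a specified one of the two numbers is at most twice the other.

Finally, the comparisons at different lengths can be arranged independently.

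\begin{theorem}\label{lengths}
Let $w$ be a ranking of an arbitrary family $\F$ that has no tie between distinct comparable forms. The proportion of the subsets of an $n$-term arithmetic progression that realize $w$ tends to a limit. The limit is positive if and only if $w(f)<w(g)$ for all distinct $f,g\in\F$ such that $\|f\|<\|g\|$ or $f\preceq g$.
\end{theorem}

Section~\ref{sec.random} reduces these theorems to statements about fringes, and Sections~\ref{sec.delete} and~\ref{sec.ties} construct the fringes. Our constants come from compactness arguments; we do not improve Zhao's numerical bound for the original pair of forms.

\section{Values of forms on randomly chosen sets}\label{sec.random}

The arguments of this section adapt those of \cite{MO} and~\cite{Zh} to general forms. An affine change of variable does not affect $|f(S)|$, so we take our progression to be $P=\{0,\dots,N\}$, where $N=n-1$. We write $\NN=\{0,1,2,\dots\}$, and we measure distances in $\RR^m$ with the maximum norm.

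For a form $f$ and sets $L,U\subseteq\NN$, put $\lambda_f(y):=\sum|a_i|y_i$ and
\begin{align*}
f[L,U]&:=\{\lambda_f(y)\colon y_i\in L\text{ if }a_i>0,\ y_i\in U\text{ if }a_i<0\},\\
\gamma_f(L,U)&:=|\NN\setminus f[L,U]|.
\end{align*}
Note that $(-f)[L,U]=f[U,L]$. If $\|f\|=h$ and $S\subseteq P$, then $f[S,N-S]$ is a translate of $f(S)$ lying in $\{0,\dots,hN\}$, and its reflection $hN-f[S,N-S]$ equals $f[N-S,S]$. The number of missing values is
\[
\mu_f(S):=hN+1-|f(S)|.
\]
We call $(L,U)$ a {\em fringe pair of width $B$}, where $B$ is a positive integer, if $L$ and $U$ both contain every integer from $B$ onward.

\begin{lemma}\label{rounding}
For each form $f$ there is a constant $\kappa$ such that every $z\in\RR^m$ with $\lambda_f(z)\in\ZZ$ is within distance $\kappa$ of some $y\in\ZZ^m$ with $\lambda_f(y)=\lambda_f(z)$.
\end{lemma}

\begin{proof}
Fix, for the rest of the paper, a vector $v_f\in\ZZ^m$ with $\lambda_f(v_f)=1$. Rounding the coordinates of $z$ down lowers $\lambda_f$ by an integer between 0 and $\|f\|$. Add that multiple of~$v_f$.
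\end{proof}

Applying this to $z=(k/h,\dots,k/h)$, we see that if $(L,U)$ has width $B$, then $f[L,U]$ contains every integer $k\ge h(B+\kappa)$. In particular $\gamma_f(L,U)$ is finite.

\begin{lemma}\label{middle}
For each form $f$ of length $h$ there are $c,C>0$ with the following property. Let $K\ge0$, and let $S$ be a random subset of $P$ whose elements are chosen independently, each integer between $K/2h$ and $N-K/2h$ being chosen with probability at least $1/2$. Then with probability at least $1-C2^{-cK}$, the set $f[S,N-S]$ contains every integer $k$ with $K\le k\le hN-K$.
\end{lemma}

\begin{proof}
By enlarging $C$ we may assume that $K\ge4h\kappa$, and by reflection it is enough to consider $K\le k\le hN/2$. Let $y$ be the result of applying Lemma~\ref{rounding} to $(k/h,\dots,k/h)$. The vector $u=(|a_m|,\dots,|a_m|,|a_m|-h)$ has no zero coordinate and satisfies $\lambda_f(u)=0$. For integers $0\le j\le k/4h^2$, the coordinates of $y+ju$ lie between $k/2h$ and $3k/2h\le N-k/2h$.

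Let $X_j$ consist of the numbers $y_i+ju_i$ with $a_i>0$ and the numbers $N-y_i-ju_i$ with $a_i<0$. The event $X_j\subseteq S$ has probability at least $2^{-m}$, and it implies that $k\in f[S,N-S]$. Any integer lies in at most $m$ of these sets, so each of them meets at most $m^2$ of them. We can therefore select at least $k/4h^2m^2$ that are pairwise disjoint. Hence $k$ is missing with probability at most $(1-2^{-m})^{k/4h^2m^2}$, and summing over $k\ge K$ proves the lemma.
\end{proof}

\begin{prop}\label{random}
Let $\F$ be a family. There are $c,C>0$ for which the following statements hold, with $S$ a uniformly random subset of $P$.
\begin{enumerate}
\item[\rm(i)] For every $\Lambda\subseteq\ZZ^\F$, the probability that $(\mu_f(S))_{f\in\F}\in\Lambda$ converges as $N\to\infty$.
\item[\rm(ii)] For $f\in\F$ and $k\ge0$, the probability that $\mu_f(S)\ge k$ is at most $C2^{-ck}$.
\item[\rm(iii)] If $(L,U)$ is a fringe pair of width $B$ and $N\ge CB$, then with probability at least $2^{-CB}$,
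\[
\mu_f(S)=\gamma_f(L,U)+\gamma_{-f}(L,U)\quad\text{for all }f\in\F.
\]
\item[\rm(iv)] If $N\ge C$, then $\mu_f(P)=2\gamma_f(\NN,\NN)$ for all $f\in\F$.
\end{enumerate}
\end{prop}

\begin{proof}
The conclusion of Lemma~\ref{middle} implies that $\mu_f(S)\le2K$, which gives~(ii). When $K$ is an integer and $N\ge2K$, it implies more precisely that
\begin{equation}\label{ends}
\mu_f(S)=\big|\{0,\dots,K-1\}\setminus f[S,N-S]\big|+\big|\{0,\dots,K-1\}\setminus f[N-S,S]\big|.
\end{equation}
The right-hand side depends only on the parts of $S$ and $N-S$ below $K$, whose joint distribution does not depend on $N$. The probabilities in (i) with $N\ge2K$ are therefore within $O(2^{-cK})$ of one another, and so they converge.

For (iii), take $K=C_1B$ with $C_1$ a large integer depending on $\F$. With probability $2^{-2K}$, the sets $S$ and $N-S$ agree below $K$ with $L$ and $U$ respectively. Conditioned on this event, $S$ satisfies the hypothesis of Lemma~\ref{middle}, because $K/2\|f\|\ge B$. So \eqref{ends} holds for all $f\in\F$ with conditional probability at least $1/2$. Since $f[L,U]$ and $f[U,L]$ contain every integer from $K$ onward, the two terms in~\eqref{ends} are $\gamma_f(L,U)$ and $\gamma_{-f}(L,U)$. The same argument, with every element of $P$ chosen with probability~1, gives~(iv).
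\end{proof}

\section{Deleting a block of values}\label{sec.delete}

We first solve a continuous problem, and then pass to the integers in Proposition~\ref{delete}. Only Corollary~\ref{add} will be used in later sections.

By a {\em box} we mean a set $Q=\prod_{i=1}^m[q_i^-,q_i^+]$ with all $q_i^-<q_i^+$, together with a linear functional $\lambda_Q$ having positive coefficients. The points $q^-$ and $q^+$ are its {\em ends}. Different boxes are regarded as lying in different copies of Euclidean space. Call $W\subseteq Q$ {\em full} if it is relatively open and $\lambda_Q(W)=\lambda_Q(Q)$.

A full set $W$ contains both ends. Moreover, every interior point $t$ of $\lambda_Q(Q)$ is the image of a point of $W$ interior to $Q$, since the interior points of $Q$ are dense in the convex set $Q\cap\lambda_Q^{-1}(t)$. We shall also use the following fact, valid for any nonzero functional $\lambda$.
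\begin{itemize}
\item[$(*)$] If $V$ is open and $I\subseteq\lambda(V)$ is compact, then there is $\rho>0$ such that every point of $I$ is the image of the center of a ball of radius $\rho$ contained in $V$.
\end{itemize}
Indeed, the open sets $\lambda(\{z\colon\dist(z,\RR^m\setminus V)>\rho\})$ increase as $\rho$ decreases, and they cover~$I$.

\begin{definition}
A {\em pattern} is a finite list of pairs $(Q_l,\phi_l)$, where the $Q_l$ are boxes, not necessarily distinct, and $\phi_l$ is a linear functional on the space containing $Q_l$. A {\em configuration} for the pattern is a choice of points $z_l\in Q_l$, and its {\em value} is $\sum\phi_l(z_l)$. The pattern is {\em oblique} if, for every box $Q$ and every nonempty set $A$ of indices $l$ with $Q_l=Q$, the functional $\sum_{l\in A}\phi_l$ is not a scalar multiple of $\lambda_Q$.
\end{definition}

The induction in the next proof is modeled on Ruzsa's version~\cite{Ru} of a construction of Haight~\cite{Ha}, which Nathanson~\cite{Na2} extended to other forms. In place of their congruences we use thin parallel slabs, the ``Venetian blinds'' of geometric measure theory. The extra feature that we need is that whole neighborhoods of the ends survive.

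\begin{lemma}\label{blinds}
Let finitely many boxes be given, along with finitely many oblique patterns on them. Suppose that no configuration consisting entirely of ends has value~$1$. Then there are full sets $W_Q\subseteq Q$ and $\delta>0$ such that the value of every configuration with all $z_l\in W_{Q_l}$ differs from $1$ by at least~$\delta$.
\end{lemma}

\begin{proof}
Define the {\em rank} of a configuration to be the number of distinct points in it that are not ends. The ranks are bounded, so it suffices to prove the assertion for configurations of rank at most $r$, by induction on $r$. For $r=0$ take $W_Q=Q$. Suppose that $W_Q$ and $\delta$ work for rank at most $r-1$. Choose $\varepsilon>0$ so small that moving each point of a configuration by at most $\varepsilon$ changes its value by at most $\delta/2$.

In each $W_Q$ choose relatively open neighborhoods of the two ends, of diameter less than $\varepsilon$, and call them {\em caps}. Their images cover $\lambda_Q(Q)$ outside a compact subinterval of its interior. We can cover that subinterval by finitely many compact intervals $I_V$, where each $V\subseteq W_Q$ is an open set of diameter less than $\varepsilon$ satisfying
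\begin{equation}\label{cover}
I_V\subseteq\lambda_Q(V).
\end{equation}
Call these sets $V$ {\em cells}. We shall shrink the cells repeatedly, keeping them open and preserving~\eqref{cover} with the same intervals.

A {\em task} consists of a pattern and an assignment of each index $l$ to an end or a cell of $Q_l$, with at least one cell used. There are finitely many tasks, and we treat them in turn. Let $V_1,\dots,V_s$ be the distinct cells used by the current task. Let $\psi_i$ be the sum of the $\phi_l$ assigned to $V_i$, and let $b$ be the total contribution of the indices assigned to ends. For a small $\eta>0$, put $\theta_1=1-b+\eta/2$ and $\theta_i=0$ for $i>1$, and replace $V_i$ by
\[
\{z\in V_i\colon \dist(\psi_i(z),\theta_i+\eta\ZZ)<\eta/4s\}.
\]
If $V_i$ lies in the box $Q$, then $\psi_i$ does not vanish on the kernel of $\lambda_Q$, by obliqueness. Any point can therefore be moved a distance $O(\eta)$, without changing $\lambda_Q$, to a point where $\psi_i\in\theta_i+\eta\ZZ$. By $(*)$, the inclusions~\eqref{cover} persist if $\eta$ is small enough. For all $z_i$ in the new cells,
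\[
|b+\psi_1(z_1)+\dots+\psi_s(z_s)-1|\ge\eta/4,
\]
and later shrinking cannot spoil this.

When all tasks have been treated, let $W'_Q$ be the union of the caps and cells of $Q$. It is a full subset of $W_Q$. Consider a configuration of rank $r$ in these sets. If a point other than an end lies in a cap, move all of its occurrences to the corresponding end. Failing that, if two distinct points lie in a common cell, move all occurrences of one to the other. In either case we obtain a configuration of smaller rank in the sets $W_Q$, so the original value differs from 1 by at least $\delta/2$. In the remaining case the $r$ points lie in $r$ distinct cells, and the value differs from 1 by at least the number $\eta/4$ attached to one of the tasks. This completes the induction.
\end{proof}

\begin{prop}\label{delete}
Let $\G$ be a finite set of forms of length at least $h$. Let $\D\subseteq\G$ consist of forms of length $h$, and suppose that $f\in\D$ whenever $f\in\G$ and $f\le g$ for some $g\in\D$. There is an integer $C$, depending only on $\G$ and $\D$, with the following property. For every fringe pair $(L,U)$ of width $B$ and every integer $t\ge1$, there are a fringe pair $(L',U')$ of width $C(B+t)$ and a set $J$ of $t$ consecutive integers such that, for all $f\in\G$, we have $J\subseteq f[L,U]$ and
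\[
f[L',U']=\begin{cases} f[L,U]\setminus J,&\text{if }f\in\D,\\ f[L,U],&\text{if }f\notin\D.\end{cases}
\]
\end{prop}

\begin{proof}
Let $H$ be the greatest length in $\G$. All implied constants depend only on $\G$ and~$\D$.

\medskip\noindent{\it The boxes.}
To each $f\in\G$ we attach boxes $Q_{f,j}$, with functional $\lambda_f$, whose images are as follows:
\[
\lambda_f(Q_{f,j})=\begin{cases}
[0,4H],&\text{for }f\notin\D\text{ and }j=0,\\
[0,3/4],&\text{for }f\in\D\text{ and }j=0,\\
[1/4,1],&\text{for }f\in\D\text{ and }-h\le j\le-1,\\
[1,4H],&\text{for }f\in\D\text{ and }1\le j\le h.
\end{cases}
\]
The lower end of $Q_{f,0}$ is the origin. Every other end must lie on a hyperplane $\lambda_f=\alpha$ with $\alpha>0$. It will be a rational point close to $(\alpha/\|f\|,\dots,\alpha/\|f\|)$, and in particular its coordinates will be positive.

We consider all patterns of the following kind. Take a form $g=\sum b_lx_l$ in $\D$. For each $l$ choose a box $Q_l=Q_{f_l,j_l}$ and an index $i_l$ such that the $i_l$th coefficient of $f_l$ has the sign of $b_l$, and let $\phi_l$ be $|b_l|$ times the $i_l$th coordinate.

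Suppose that such a pattern is not oblique, so that some sum $\sum_{l\in A}\phi_l$ on a box $Q_{f,j}$ is a multiple of $\lambda_f$. The coefficients of this sum are nonnegative integers with total between 1 and $h$, while those of $\lambda_f$ are coprime and have total at least $h$. It follows that
\begin{equation}\label{pure}
Q_l=Q_{f,j}\text{ for every }l,\qquad\text{and}\qquad\sum_l\phi_l=\lambda_f.
\end{equation}
In particular $f\le g$, and so $f\in\D$.

Next consider an oblique pattern and a configuration of ends. If every end used is an origin, the value is 0. Otherwise obliqueness shows that the value is a nonconstant affine function of the nonzero ends, as these vary independently over their hyperplanes. There are finitely many such functions, so we can choose rational ends at which none of them equals~1. Lemma~\ref{blinds} now provides full sets $W_{f,j}$ and a number $\delta$. Fix $\varepsilon\in(0,1/4)$, smaller than every side of every box, such that each $W_{f,j}$ contains all points of its box within distance $\varepsilon$ of an end. None of these choices depends on $L$, $U$, or~$t$.

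\medskip\noindent{\it The new fringes.}
Let $C_0$ be a sufficiently large common denominator of the coordinates of the ends. Set $T=C_0(B+t)$ and $J=\{T,\dots,T+t-1\}$; then $J\subseteq f[L,U]$ for all $f\in\G$ by the observation after Lemma~\ref{rounding}. Put $s_j=j$ for $j\le0$ and $s_j=j+t-1$ for $j>0$, and define
\[
Z_{f,j}:=\{Tz+s_jv_f\colon z\in W_{f,j}\text{ and }Tz\text{ has integer coordinates}\}.
\]
Let $L'$ consist of those elements of $L$ that either are at least $2T$, or occur as a coordinate of a point of some $Z_{f,j}$ in a position where $f$ has a positive coefficient. Define $U'\subseteq U$ in the same way using the negative coefficients. Then $(L',U')$ has width $2T$, and $f[L',U']\subseteq f[L,U]$ for every~$f$.

\medskip\noindent{\it The block is deleted.}
Suppose that $g=\sum b_lx_l\in\D$ and $k\in J\cap g[L',U']$. Every number in a representation of $k$ is less than $2T$, so it is a coordinate of a point of one of the sets $Z_{f,j}$. Therefore
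\[
k=\sum_l\phi_l(Tz_l+s_{j_l}v_{f_l})
\]
for one of our patterns and some points $z_l\in W_{f_l,j_l}$. If the pattern is oblique, then $|k-T|\ge\delta T-O(t)>t$, which is false. Otherwise \eqref{pure} holds with $f\in\D$. Each $\phi_l(z_l)$ lies between the values of $\phi_l$ at the two ends of $Q_{f,j}$, so $k\in T\lambda_f(Q_{f,j})+s_j$. This gives $k<T$ if $j\le0$ and $k\ge T+t$ if $j>0$, which is again false.

\medskip\noindent{\it Nothing else is deleted.}
Let $f=\sum a_ix_i\in\G$ and $k\in f[L,U]$, with $k\notin J$ if $f\in\D$. If $k\le\varepsilon T$, then every nonnegative integer solution of $\lambda_f(y)=k$ belongs to $Z_{f,0}$, so every representation of $k$ survives. If $k\ge3HT$, then Lemma~\ref{rounding} gives a representation with all $y_i\ge2T$. For the other values of $k$, it suffices to find a solution of $\lambda_f(y)=k$ in some $Z_{f,j}$ whose coordinates are all at least~$B$.

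Suppose first that $f\in\D$ and $|k-T|\le\varepsilon T$. If $k\ge T+t$, write $k=T+s_j+|a_1|r$ with integers $1\le j\le|a_1|$ and $0\le r\le\varepsilon T$, and take
\[
y=Tq^-+(r,0,\dots,0)+s_jv_f.
\]
If $k<T$, write $k=T+s_j-|a_1|r$ with $-|a_1|\le j\le-1$ and $0\le r\le\varepsilon T$, and take
\[
y=Tq^+-(r,0,\dots,0)+s_jv_f.
\]
Here $q^\pm$ are the ends of $Q_{f,j}$. In both cases $\lambda_f(y)=k$, the choice of $\varepsilon$ ensures that $y\in Z_{f,j}$, and $y_i\ge Tq_i^--O(t)\ge B$.

In the cases that remain, either $f\notin\D$ and $k/T\in[\varepsilon,3H]$, or $f\in\D$ and $k/T$ lies in one of
\[
[\varepsilon,1/2],\qquad[1/2,1-\varepsilon],\qquad[1+\varepsilon,3H].
\]
For these four intervals take $j=0,0,-1,1$ respectively. The number $(k-s_j)/T$ is within $\varepsilon/2$ of the interval in question, so it lies in a fixed compact subset of the interior of $\lambda_f(Q_{f,j})$. By $(*)$, it equals $\lambda_f(z)$ for the center $z$ of a ball of fixed radius $\rho$ inside $W_{f,j}$. The coordinates of $z$ are then at least $\rho$. Apply Lemma~\ref{rounding} to $Tz$ and add $s_jv_f$. The result is a point $y\in Z_{f,j}$ with $\lambda_f(y)=k$ and $y_i\ge\rho T-O(t)\ge B$.
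\end{proof}

\begin{corollary}\label{add}
Let $\G$ be a finite set of forms of length at least $h$. Let $d\colon\G\to\NN$ vanish on the forms of length greater than $h$, and satisfy $d(f)\ge d(g)$ whenever $f\le g$. For every fringe pair $(L,U)$ of width $B$, there is a fringe pair $(L',U')$ of width $O_\G(B+\max d)$ such that
\[
\gamma_f(L',U')=\gamma_f(L,U)+d(f)\quad\text{for all }f\in\G.
\]
\end{corollary}

\begin{proof}
Let $d_1<\dots<d_r$ be the positive values of $d$, and put $d_0=0$. For $i=1,\dots,r$ in turn, apply Proposition~\ref{delete} with $\D=\{f\colon d(f)\ge d_i\}$ and $t=d_i-d_{i-1}$. The bound on the width follows because $r\le|\G|$.
\end{proof}

\section{Ties between comparable forms}\label{sec.ties}

Corollary~\ref{add} can widen the gap between two comparable forms, but it cannot narrow it. To produce ties we therefore need a good fringe pair from which to start. We begin with the obstruction.

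\begin{lemma}\label{obstruction}
If $f(S)=g(S)$ for some finite set $S$ of at least two integers, then $f$ and $g$ have the same Newton polygons.
\end{lemma}

\begin{proof}
Fix a prime $p$ and real numbers $\alpha,\beta\ge0$, and put $\nu(x)=\alpha\ord_px+\beta\log x$ for positive integers $x$. Then $\nu(xy)=\nu(x)+\nu(y)$. Also $\nu(x+y)\ge\min\{\nu(x),\nu(y)\}$, because $\nu(x+y)\ge\nu(x)$ when $\ord_px\le\ord_py$. For a finite set $X\subseteq\NN$, let $\nu(X)$ denote the least value of $\nu$ on the nonzero elements of~$X$.

Put $L=S-\min S$ and $U=\max S-S$. The set
\[
X=f[L,U]\cup f[U,L]=\big(f(S)-\min f(S)\big)\cup\big(\max f(S)-f(S)\big)
\]
depends only on $f(S)$. It contains every product $|a_i|y$ with $y\in L\cup U$, since $0\in L\cap U$, and each of its elements is a sum of such products. Hence
\[
\nu(X)=\min_i\nu(|a_i|)+\nu(L\cup U).
\]
Consequently the functional $(x,y)\mapsto\alpha x+\beta y$ has the same minimum on $\mathcal N_p(f)$ as on $\mathcal N_p(g)$. These minima, for all $\alpha,\beta\ge0$, determine the polygons.
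\end{proof}

The converse is an analogue for $\NN$ of the valuative criterion for integral dependence on an ideal. Combinations of $\ord_p$ with the ordinary absolute value also underlie the description of the maximal subsemirings of the positive rationals by Kala, Kepka, Korbel\'a\v r, and Phillips~\cite{KKKP}. We give a direct argument.

By a {\em monoid} we mean an additive submonoid of $\NN$. Recall that a monoid has finite complement in $\NN$, or is {\em cofinite}, exactly when its elements have greatest common divisor~1. For monoids $X$ and $Y$, let $XY$ be the monoid generated by the products $xy$ with $x\in X$ and $y\in Y$, and put $X^0=\NN$. This multiplication is commutative and associative, distributes over addition, and preserves cofiniteness. Let $\gen f$ be the monoid generated by the numbers $|a_i|$, so that $f[M,M]=\gen fM$ for every monoid~$M$.

\begin{lemma}\label{integral}
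Let $f$ be a form, and let $b$ be a positive integer such that $(\ord_pb,\log b)\in\mathcal N_p(f)$ for every prime $p$. Then there is a cofinite monoid $M$ with $b\cdot M\subseteq\gen fM$.
\end{lemma}

\begin{proof}
Put $r_i=|a_i|/b$, and call any nonempty product of these numbers, with repetition allowed, a {\em monomial}. We first show that 1 is a sum of monomials. We may assume that no monomial equals~1.

Fix $p$. By hypothesis, the rational polytope of probability vectors $\theta$ with $\sum\theta_i\ord_pr_i\le0$ contains a point where $\sum\theta_i\log r_i\le0$. It therefore has a vertex with this property. Clearing the denominators of that vertex gives a monomial $u_p<1$ with $\ord_pu_p\le0$.

Take $u_2$, together with the $u_p$ for the primes $p$ dividing the numerator of $u_2$, and raise all of them to a high power. We obtain finitely many monomials whose sum is less than 1 and whose numerators, in lowest terms, have no common prime factor. They generate the additive group $D^{-1}\ZZ$ for some positive integer $D$. So they can be written as $x_1/D,\dots,x_s/D$, where the positive integers $x_j$ have greatest common divisor 1 and have sum $\sigma<D$.

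The monoid $X$ generated by the $x_j$ contains $c+\NN$ for some $c\in\NN$. If $X^k\supseteq c'+\NN$, then
\[
X^{k+1}\supseteq\sum_jx_j\cdot(c'+\NN)=\sigma c'+X\supseteq\sigma c'+c+\NN.
\]
By induction, $X^k$ contains every integer from $ck\sigma^{k-1}$ onward. Hence $D^k\in X^k$ for large $k$, and dividing by $D^k$ expresses 1 as a sum of monomials.

Let $e$ be the greatest number of factors in any of these monomials. Multiplying the expression by $b^e$, we find that $b^e\in\sum_{i=1}^eb^{e-i}\cdot\gen f^i$. Now set
\[
M=\sum_{i=0}^{e-1}b^{e-1-i}\cdot\gen f^i.
\]
This monoid contains $\gen f^{e-1}$ and so is cofinite, and
\[
b\cdot M=b^e\cdot\NN+\sum_{i=1}^{e-1}b^{e-i}\cdot\gen f^i\subseteq\sum_{i=1}^eb^{e-i}\cdot\gen f^i=\gen fM.\qedhere
\]
\end{proof}

\begin{prop}\label{ties}
For every finite set $\G$ of forms there is a cofinite monoid $M$ such that $f[M,M]=g[M,M]$ whenever $f,g\in\G$ have the same Newton polygons.
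\end{prop}

\begin{proof}
For each such ordered pair $(f,g)$ and each coefficient $b$ of $g$, apply Lemma~\ref{integral} to $f$ and $|b|$. Let $M$ be the product of all the resulting monoids. The inclusion in the lemma is preserved on multiplication by a monoid, so $|b|\cdot M\subseteq\gen fM$ in every case. Adding these inclusions over the coefficients of $g$ gives $\gen gM\subseteq\gen fM$. The pair $(g,f)$ gives the reverse inclusion.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{lengths}}

In both proofs we put $\G=\F\cup(-\F)$ and extend $w$ to $\G$ by setting $w(-f)=w(f)$. After subtracting a constant, we may assume that all values of $w$ are negative. Our aim is to make the number of missing values proportional to $-w(f)$.

\begin{proof}[Proof of Theorem \ref{main}]
Only $n+1$ subsets of $P$ have fewer than two elements, so (c) implies~(a). If $f\preceq g$, then $g(S)$ contains $f(S)$ or $(-f)(S)$. Since $f$ and $-f$ have the same Newton polygons, Lemma~\ref{obstruction} shows that (a) implies~(b).

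Assume (b). Take $M$ from Proposition~\ref{ties}, choose an integer $R$ greater than $\gamma_f(M,M)$ for all $f\in\G$, and put
\[
d(f)=-Rw(f)-\gamma_f(M,M)>0.
\]
Suppose that $f\le g$ in $\G$. If $w(f)<w(g)$, then $d(f)>d(g)$ by the choice of $R$. Otherwise $w(f)=w(g)$ and the two forms have the same Newton polygons, so $d(f)=d(g)$ by the choice of $M$. Corollary~\ref{add} therefore provides a fringe pair $(L,U)$ with $\gamma_f(L,U)=-Rw(f)$ for all $f\in\G$.

Let $h$ be the common length. By Proposition~\ref{random}(iii), the proportion of sets $S\subseteq P$ for which
\[
|f(S)|=hN+1+2Rw(f)\quad\text{for all }f\in\F
\]
is bounded away from 0 for large $N$. All of these sets realize $w$. The proportion of sets realizing $w$ converges by Proposition~\ref{random}(i), and (c) follows.

For the last assertion of the theorem, note that (b) places no restriction on a ranking of two incomparable forms, while it excludes $w(f)>w(g)$ when $f\preceq g$.
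\end{proof}

\begin{proof}[Proof of Theorem \ref{lengths}]
By Proposition~\ref{random}(ii), with probability tending to 1 we have $|f(S)|<|g(S)|$ for all $f,g\in\F$ with $\|f\|<\|g\|$. If $w$ contradicts one of these inequalities, the limit is 0. Otherwise only the comparisons between forms of equal length matter, and the limit exists by Proposition~\ref{random}(i). The condition on comparable forms is necessary because $f\preceq g$ implies $|f(S)|\le|g(S)|$.

Suppose that both conditions hold. Starting from the pair $(\NN,\NN)$, we treat the lengths that occur in $\F$ in decreasing order. On reaching the length $h$ with a fringe pair $(L,U)$, choose an integer $R_h$ greater than $\gamma_f(L,U)$ for all $f\in\G$ of length $h$. Put $d(f)=-R_hw(f)-\gamma_f(L,U)$ for these forms, and $d(f)=0$ for the longer ones. If $f\le g$ and $f\ne g$, then $f$ has fewer variables than $g$, so $f\ne-g$ and $w(f)<w(g)$. Hence Corollary~\ref{add} applies to the forms in $\G$ of length at least $h$. It makes $\gamma_f=-R_hw(f)$ at length $h$ and leaves the counts for longer forms unchanged.

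The final pair thus has $\gamma_f=-R_{\|f\|}w(f)$ for all $f\in\G$. By Proposition~\ref{random}(iii), a proportion of the sets bounded away from 0 satisfy
\[
|f(S)|=\|f\|N+1+2R_{\|f\|}w(f)\quad\text{for all }f\in\F,
\]
and these sets realize $w$ when $N$ is large.
\end{proof}

\section{Sets with prescribed numbers of missing values}

We now prove Theorem~\ref{exact}, this time keeping track of the width of the fringes. Again put $\G=\F\cup(-\F)$. No two distinct members of $\G$ satisfy $f\le g$: the members of $\F$ are incomparable, and $f\le-f$ forces $f=-f$. For $f\in\F$, set $d(f)=k_f/2$ if $f$ is skew, and otherwise set $d(f)=k_f$ and $d(-f)=0$. Corollary~\ref{add}, applied to $(\NN,\NN)$, gives a fringe pair $(L,U)$ of width $O(k+1)$ with
\[
\gamma_f(L,U)+\gamma_{-f}(L,U)=2\gamma_f(\NN,\NN)+k_f\quad\text{for all }f\in\F.
\]
By parts (iii) and (iv) of Proposition~\ref{random}, if $C$ is large enough and $n\ge C(k+1)$, then a proportion at least $2^{-C(k+1)}$ of the subsets of $P$ have $\mu_f(S)=\mu_f(P)+k_f$ for all $f\in\F$. This is the lower bound. Every set counted in the theorem has $\mu_f(S)\ge k$ for a form $f$ with $k_f=k$, so the upper bound follows from Proposition~\ref{random}(ii).\qed

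\medskip
In particular, if $f$ and $g$ are incomparable forms of equal length, then every integer $x$ (every even integer, if both forms are skew) equals $|f(S)|-|g(S)|$ for some set $S$ of diameter $O(|x|+1)$. For sums and differences this was proved in~\cite[Theorem 4]{MO}, with the explicit bound $17|x|$.

\section{Open problems}

Theorem~\ref{lengths} excludes ties between comparable forms, and some restriction is needed, because such ties propagate to greater lengths. For instance, $2\cdot S+S=S+S+S$ forces $2\cdot S+S+S=S+S+S+S$. We do not know how to describe all rankings that occur with positive proportion when these ties and several lengths are both allowed.

If $f\preceq g$ and the two forms have different Newton polygons, there is a least positive integer that equals $|g(S)|-|f(S)|$ for a positive proportion of sets. Can it be read off from the coefficients?

Finally, the repeated shrinking in Lemma~\ref{blinds} makes our constants extremely poor as functions of the forms. How small can the limit in Theorem~\ref{main} be for two incomparable forms of length~$h$?

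\end{document}
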